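\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqb}{\overline{\mathbb{F}}_q}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\scW}{\mathscr{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Dbm}{D^{\mathrm{b}}_{\mathrm{m}}}
\newcommand{\dw}{\mathcal{D}^{\mathrm{Weil}}}
\newcommand{\dm}{\mathcal{D}^{\mathrm{mix}}}
\newcommand{\Pm}{\mathsf{P}^{\mathrm{mix}}}
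\newcommand{\Pure}{\mathsf{Pure}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\exs}{\varkappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cRHom}{R\mathcal{H}\!\mathit{om}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\wt}{wt}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Associated morphisms and semisimplicity of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a variety over a finite field with an affable stratification, Achar and Riche constructed a triangulated category of $\ell$-adic complexes with semisimple Frobenius action, and lifted certain sheaf functors to it. They left open the tensor product, the internal Hom, and proper push-forward. In this paper, we determine exactly which stratifications carry such a category. When it exists on every open union of strata, we lift the tensor product, the internal Hom, all pull-backs, and the push-forwards along proper or weakly stratified maps, whenever these functors are defined. We also show that the unrestricted lifting statement is equivalent to the Grothendieck--Serre semisimplicity conjecture.
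\end{abstract}

\maketitle

\section{Introduction}

Consider a variety $X$ defined over $\Fq$, with a stratification $\cS$. Deligne's theory of weights~\cite{del} controls the eigenvalues of Frobenius in the category $\dw_\cS(X)$ of mixed $\ell$-adic complexes generated by the intersection complexes of the strata. It says nothing about Jordan blocks. In representation theory one needs to exclude these, and following~\cite{bgs} one works with the category $\Pm_\cS(X)$ of perverse sheaves whose weight filtration has semisimple graded pieces.

The derived version of this problem was formulated by Achar and Riche~\cite{ar}. They call a complex \emph{miscible} if it is an iterated extension of pure semisimple complexes, taken in order of increasing weight. Their three questions may be put as follows.
\begin{enumerate}
\item[(Q1)] Can one find a triangulated category $\dm_\cS(X)$ and a triangulated functor $\iota: \dm_\cS(X) \to \dw_\cS(X)$ with the properties (D1)--(D4) below?
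\item[(Q2)] Is each sheaf operation $F$ \emph{miscible}, in the sense that it preserves miscible objects?
\item[(Q3)] Is it \emph{genuine}, in the sense that $F \circ \iota \cong \iota \circ \tilde F$ for some triangulated functor $\tilde F$?
\end{enumerate}
The properties required in (Q1) are these.
\begin{enumerate}
\item[(D1)] The functor $\iota$ is injective on morphisms.
\item[(D2)] An object lies in its essential image exactly when it is miscible.
\item[(D3)] It is $t$-exact for a $t$-structure with heart $\Pm_\cS(X)$, and on that heart it is the inclusion.
\item[(D4)] A genuine functor $F$ determines $\tilde F$ up to isomorphism.
\end{enumerate}

The paper~\cite{ar} answers (Q1) for \emph{affable} stratifications. These are the ones that can be refined to a stratification by affine spaces whose intersection complexes have even, pure, semisimple Tate stalks. It proves genuineness for duality, external products, smooth pull-backs, inclusions of unions of strata, and push-forwards along smooth proper stratified maps. For the tensor product, the internal Hom and general proper stratified maps, genuineness is left open in~\cite[\S9.5]{ar}. The last of these is settled in~\cite[Proposition~10.9]{ar} under an extra hypothesis on tilting sheaves.

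Several later works bear on these questions. Rider~\cite{ri} constructed $\iota$ from a purity and semisimplicity hypothesis on $\Ext$-groups. De Cataldo, Haines and Li~\cite{dchl} proved semisimplicity of direct images under convolution morphisms. The motivic categories of Soergel--Wendt~\cite{sw} and Eberhardt--Scholbach~\cite{es} come with six operations and cover flag varieties. However, they require the stratification to be Whitney--Tate, a condition on motives that is not known to follow from its $\ell$-adic counterpart. Ho and Li~\cite{hl} constructed graded categories with six operations on all varieties. Their comparison functor goes in the direction opposite to $\iota$ and forgets the Jordan blocks, so it does not address (Q2) or (Q3).

\medskip

Our answers are as follows. Call $\cS$ \emph{Ext-pure} if Frobenius acts purely and semisimply on the geometric $\Ext$-groups between the intersection complexes of the strata, with eigenvalues in a group $\Lambda$ fixed in advance. Call it \emph{cordial} if this holds on every open union of strata.
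\begin{enumerate}
\item[(A1)] The constructible derived category has a mixed version satisfying (D1)--(D4) if and only if $\cS$ is Ext-pure (Corollary~\ref{cor:q1}). Already for $\Gm$, no category satisfies (D1)--(D3).
\item[(A2)] For cordial stratifications, $\otimes$ and $\cRHom$ are genuine, and so is every pull-back $f^*$ or $f^!$ that preserves the Weil categories. So is every push-forward $f_!$ or $f_*$ that preserves them, provided that $f$ is proper or that preimages of strata are unions of strata (Theorem~\ref{thm:main}). The lifted functors obey the usual rules (Proposition~\ref{prop:coherent}).
\item[(A3)] When all Weil numbers are allowed as eigenvalues, the extension of (A2) to all Ext-pure stratifications and all maps is equivalent to the semisimplicity of Frobenius on the cohomology of all smooth projective varieties. Its special case for $f_!$ along maps $\bA^n \to \bP^1$ already implies that conjecture (Theorem~\ref{thm:conj}).
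\end{enumerate}
Affable stratifications are cordial, so (A2) settles the problems of~\cite[\S9.5]{ar}. By (A1), cordiality is just what is needed for restriction to open unions of strata to have a mixed category as its target. Statements (A1) and (A2) are unconditional. We do not prove the semisimplicity conjecture, so beyond the range of (A2) we obtain genuineness only conditionally.

The arguments of~\cite{ar} apply to functors that preserve a class of generators, such as the pure or the projective objects. We use instead objects with a finite resolution by pure semisimple complexes, and we detect these by the action of Frobenius on $\Ext$-groups. The main step is to show that the $\Ext$-groups out of $f^*P$, for $P$ pure and semisimple, are generated by Frobenius-invariant \emph{associated morphisms} between intersection complexes. Over $\mathbb{C}$, such morphisms were discovered by Barthel, Brasselet, Fieseler, Gabber and Kaup~\cite{bbfgk}. We obtain them over $\Fq$ by combining Weber's construction~\cite{we} with a splitting theorem from~\cite{dchl}. The generation argument uses a purity argument going back to Ginzburg~\cite{gi}, and is modeled on the construction of cellular bases from tilting objects~\cite{ast}. In (A1), the existence statement follows the ideas of~\cite{ar,ri}; the new point is the converse.

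There are three parts. Part~\ref{part:hom} records two tools from homological algebra. Part~\ref{part:sheaf} proves (A1) in Section~\ref{sect:extpure}, studies cordial stratifications in Section~\ref{sect:cordial}, and proves (A2) in Section~\ref{sect:genuine}. Part~\ref{part:app} contains an application to convolution and the proof of (A3).

\part{Homological algebra}\label{part:hom}

\section{Homotopy categories}

Except in Section~\ref{ss:necessity}, our triangulated categories and functors come from stable $\infty$-categories and exact functors, and we use the same symbols for both. The symbol $\Hom$ always refers to the homotopy category. For an ordinary additive category $\scA$, we write $\Kb(\scA)$ for the stable $\infty$-category of bounded complexes in $\scA$.

\subsection{Lifting functors}

The following universal property will be our means of constructing functors.

\begin{thm}[{\cite[Theorem~7.4.9]{bckw}}]\label{thm:univ}
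For any stable $\infty$-category $\scW$, restriction is an equivalence from the $\infty$-category of exact functors $\Kb(\scA) \to \scW$ to that of additive functors $\scA \to \scW$.\qed
\end{thm}

\begin{lem}\label{lem:lift}
Let $\iota: \scM \to \scW$ be an exact functor. Let $\scR \subset \scW$ be a strictly full additive subcategory such that $\iota^{-1}(\scR) \to \scR$ is an equivalence of $\infty$-categories. Let $F, F': \Kb(\scA) \to \scW$ be exact functors that send $\scA$ into $\scR$.
\begin{enumerate}
\item There is an exact functor $\tilde F: \Kb(\scA) \to \scM$ with an isomorphism $\iota \tilde F \cong F$.
\item For any such lifts $\tilde F$ and $\tilde F'$, every natural transformation $F \to F'$ is the image of a natural transformation $\tilde F \to \tilde F'$.
\end{enumerate}
The same holds for functors of several variables that are exact in each.
\end{lem}
\begin{proof}
The restriction $F|_\scA$ factors through $\scR \cong \iota^{-1}(\scR)$, and so gives an additive functor $\scA \to \scM$. Theorem~\ref{thm:univ} extends it to $\tilde F$ and supplies the isomorphism. Any lifts $\tilde F$ and $\tilde F'$ send $\scA$ into $\iota^{-1}(\scR)$. Hence the spaces of transformations $\tilde F \to \tilde F'$ and $F \to F'$ are both identified with the space of transformations $F|_\scA \to F'|_\scA$. For several variables, apply Theorem~\ref{thm:univ} to one variable at a time.
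\end{proof}

\subsection{Orlov categories}

An \emph{Orlov category} over a field $\Bbbk$ is a $\Bbbk$-linear additive category with finite-dimensional $\Hom$-spaces, in which each indecomposable object $S$ has a degree $\deg S \in \Z$. One requires that $\Hom(S,S) = \Bbbk$, and that $\Hom(S,S') = 0$ when $\deg S \le \deg S'$ and $S \not\cong S'$. Idempotents split in such a category.

\begin{prop}[{\cite[Proposition~5.4 and Corollary~5.5]{ar}}]\label{prop:orlov}
If $\scA$ is an Orlov category, then $\Kb(\scA)$ has a bounded $t$-structure whose heart has as its simple objects the $S[\deg S]$. Each object of the heart has a finite increasing filtration whose $k$th graded piece is a finite direct sum of objects $S[k]$ with $\deg S = k$.\qed
\end{prop}

\part{Sheaf theory}\label{part:sheaf}

\section{Ext-pure stratifications}\label{sect:extpure}

This section answers (Q1). It also gives the criterion for genuineness on which the later sections rest.

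\subsection{The Weil category}

Varieties are separated and of finite type over $\Fq$, and $\pt = \operatorname{Spec} \Fq$. We write $\Dbm(X)$ for Deligne's category of mixed $\Qlb$-complexes, and $\exs$ for pull-back to $X \otimes \Fqb$. All functors are derived. For the $\infty$-categorical form of the six operations, see~\cite[\S2]{hl}. The groups $H^\bullet(X,-)$ and $H^\bullet_c(X,-)$ are computed over $\Fqb$.

Let $\Lambda_{\max} \subset \Qlb^\times$ be the group of $\ell$-adic units that are $q$-Weil numbers of integer weight. Fix a subgroup $\Lambda$ containing $q^{1/2}$. The setting of~\cite{ar} is $\Lambda = q^{\Z/2}$. For $\lambda \in \Lambda$, let $K\la\lambda\ra$ be the twist of $K$ that multiplies the geometric Frobenius $\Fr$ by $\lambda$.

A \emph{stratification} $\cS$ is a finite partition of $X$ into smooth, geometrically connected, locally closed subvarieties $j_s: X_s \to X$ whose closures are unions of strata. Let $\dw(X) = \dw_\cS(X) \subset \Dbm(X)$ consist of the complexes whose cohomology sheaves restrict on each stratum to iterated extensions of sheaves $\Qlb\la\lambda\ra$. As in~\cite[(6.1)]{ar}, we always require that $j_{s*}\Qlb \in \dw(X)$ for all $s$.

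A morphism of stratified varieties is \emph{weakly stratified} if the preimage of each stratum is a union of strata. The Weil categories are stable under Verdier duality $\D$, under $\otimes$ and $\cRHom$, under $f^*$ and $f^!$ for weakly stratified $f$, and under push-forward from locally closed unions of strata. This is shown in~\cite[\S6.2]{ar}, by arguments in which $\Lambda$ plays no role.

Let $\cI_s$ be the intersection complex of $\overline{X_s}$, normalized so that $j_s^*\cI_s = \Qlb$. It is pure of weight $0$. Let $\Pure(X) \subset \dw(X)$ be the full subcategory of finite direct sums of objects $\cI_s[n]\la\lambda\ra$ with $n + \wt\lambda = 0$. It is stable under $\D$. Its indecomposable objects are the $L[-w]$, where $L$ is a simple perverse sheaf of weight $w$, and the rule $\deg L[-w] = w$ makes it an Orlov category. In the notation of~\cite[1.3.9]{bbd}, an object is miscible if it lies in
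\[
\Pure(X)[a] * \Pure(X)[a+1] * \cdots * \Pure(X)[b]
\]
for some $a \le b$.

We use two standard facts about weights~\cite[5.3.8, 5.4.1, 5.4.5]{bbd}. An object of $\dw(X)$ with weights in $[a,b]$ is an iterated extension, in some order, of objects $T[j]$ with $T \in \Pure(X)$ and $a \le j \le b$. If $K$ is pure, then $\exs K$ is a direct sum of shifts of the $\exs\cI_s$.

Put $\uHom^i(K,K') = \Hom(\exs K, \exs K'[i])$, with its action of $\Fr$. By~\cite[(5.1.2.5)]{bbd}, there is an exact sequence
\begin{equation}\label{eqn:ses}
0 \to \uHom^{i-1}(K,K')_\Fr \to \Hom(K,K'[i]) \to \uHom^i(K,K')^\Fr \to 0.
\end{equation}
Let $\epsilon \in \Hom_{\Dbm(\pt)}(\Qlb,\Qlb[1])$ be the image of $1$ under the first map. Tensoring with $\epsilon$ gives a natural morphism $K \to K[1]$. For $x: K \to K'[i-1]$, the product $\epsilon x$ is, up to sign, the image of the class of $\exs(x)$ under the first map of~\eqref{eqn:ses}.

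A finite-dimensional graded Frobenius module $V^\bullet$ is \emph{pure} if each $V^i$ is pure of weight $i$. It is \emph{split} if $\Fr$ is diagonalizable with eigenvalues in $\Lambda$. Both properties pass to subquotients, direct sums, tensor products and graded duals. Purity also passes to extensions.

\begin{defn}
A stratification is \emph{Ext-pure} if $\uHom^\bullet(\cI_s,\cI_t)$ is pure and split for all $s$ and $t$. Equivalently, $\uHom^\bullet(P,P')$ is pure and split for all $P,P' \in \Pure(X)$.
\end{defn}

\subsection{The mixed category}

Assume that $\cS$ is Ext-pure, and let $P, P' \in \Pure(X)$. By~\eqref{eqn:ses}, we have
\begin{equation}\label{eqn:purehom}
\begin{gathered}
\Hom(P,P'[i]) = 0 \quad\text{for $i \ne 0,1$}, \qquad \Hom(P,P') = \uHom^0(P,P')^\Fr,\\
\epsilon: \Hom(P,P') \xrightarrow{\ \sim\ } \Hom(P,P'[1]).
\end{gathered}
\end{equation}
In particular, the mapping spaces in $\Pure(X)$ are discrete. So Theorem~\ref{thm:univ} extends the inclusion of $\Pure(X)$ to an exact functor
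\[
\iota: \dm(X) := \Kb(\Pure(X)) \to \dw(X).
\]
The functor $\la\lambda\ra[-\wt\lambda]$ preserves $\Pure(X)$. By the same theorem, $\la\lambda\ra$ therefore lifts to $\dm(X)$, compatibly with $\iota$.

\begin{thm}\label{thm:mixed}
Let $\cS$ be Ext-pure, and let $A, B \in \dm(X)$.
\begin{enumerate}
\item The functor $\exs\iota$ induces an isomorphism
\begin{equation}\label{eqn:degr}
\bigoplus_{\lambda \in \Lambda} \Hom(A,B\la\lambda\ra) \xrightarrow{\ \sim\ } \uHom^0(\iota A,\iota B).
\end{equation}
Thus $\uHom^\bullet(\iota A,\iota B)$ is split, and $\Hom(A,B) \cong \uHom^0(\iota A,\iota B)^\Fr$.
\item The map $(u,v) \mapsto \iota(u) + \epsilon\,\iota(v)$ is an isomorphism
\[
\Hom(A,B) \oplus \Hom(A,B[-1]) \xrightarrow{\ \sim\ } \Hom(\iota A,\iota B).
\]
\item Properties \textup{(D1)--(D4)} hold.
\end{enumerate}
\end{thm}
\begin{proof}
The maps in (1) and (2) are morphisms of cohomological functors in each variable, up to signs. By the five lemma, we may take $A = P$ and $B = P'[i]$ with $P,P' \in \Pure(X)$. Then (2) is~\eqref{eqn:purehom}. In~\eqref{eqn:degr}, the summand indexed by $\lambda$ vanishes unless $\wt\lambda = -i$. In that case it is the $\lambda^{-1}$-eigenspace of $\uHom^i(P,P')$. Ext-purity therefore gives~\eqref{eqn:degr}. For general $A$ and $B$ the summand indexed by $\lambda$ still maps into the $\lambda^{-1}$-eigenspace, which proves the rest of (1).

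Property (D1) follows. Moreover, for each $x: \iota A \to \iota B$, there is a unique morphism $\varpi(x): A \to B$ with
\begin{equation}\label{eqn:varpi}
\exs\iota(\varpi(x)) = \exs(x),
\end{equation}
and $\varpi$ respects composition. Applying $\varpi$ to an isomorphism $\iota\tilde F_1 \cong \iota\tilde F_2$ gives (D4).

The stupid filtration of $A$ shows that $\iota A$ is miscible. Conversely, we claim that any $K \in \Pure(X)[a] * \cdots * \Pure(X)[b]$ is the image of a complex concentrated in degrees $[-b,-a]$. By induction on $b-a$, there is a distinguished triangle
\[
P[a] \to K \to \iota A' \xrightarrow{\ \delta\ } P[a+1]
\]
with $P \in \Pure(X)$ and $A'$ concentrated in degrees $[-b,-a-1]$. Since $\Hom(A',P[a]) = 0$, part~(2) shows that $\delta = \iota(\delta')$ for some $\delta'$. The cocone of $\delta'$ is the required complex. This proves (D2).

Finally, give $\dm(X)$ the $t$-structure of Proposition~\ref{prop:orlov}. The functor $\iota$ sends the simple object $S[\deg S]$ to a simple perverse sheaf of weight $\deg S$. So $\iota$ is $t$-exact and maps the heart into $\Pm_\cS(X)$. It is fully faithful on the heart by~(2). Every object of $\Pm_\cS(X)$ is miscible, and so has the form $\iota A$. Since $\iota$ is $t$-exact and kills no nonzero object, $A$ lies in the heart. This proves (D3).
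\end{proof}

\subsection{Necessity of purity}\label{ss:necessity}

We now turn to the converse. Here no enhancement is assumed.

\begin{thm}\label{thm:necessity}
Suppose that all the modules $\uHom^\bullet(\cI_s,\cI_t)$ are split. If some triangulated functor $\iota: \scM \to \dw(X)$ satisfies \textup{(D1)--(D3)}, then $\cS$ is Ext-pure.
\end{thm}
\begin{proof}
For simple perverse sheaves $L$ and $L'$ of weight $0$, the module $\uHom^i(L,L')$ has weights $\ge i$ by~\cite[5.1.15]{bbd}. It vanishes for $i < 0$ and has weight $0$ for $i = 0$. Suppose that $\cS$ is not Ext-pure. After twisting $L'$, we obtain from~\eqref{eqn:ses} an integer $i \ge 1$ and a morphism
\[
x: L \to L'[i]
\]
such that $\exs(x) \ne 0$ and $L'[i]$ has negative weight. Since $\Fr$ acts semisimply, its invariants inject into its coinvariants. Hence $\epsilon x: L \to L'[i+1]$ is nonzero.

Regard $L$ and $L'$ as objects of the heart of $\scM$. We claim that for $m \in \{i,i+1\}$, every morphism $y: L \to L'[m]$ is in the image of $\iota$. Its cone $C$ fits into a triangle $L'[m] \to C \to L[1] \to$. Here $L'[m]$ has weight $\le 0$ and $L[1]$ has weight $1$, so $C$ is miscible. By (D2), $C \cong \iota\tilde C$ for some $\tilde C$.

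If $m \ge 2$, the triangle is a perverse truncation triangle of $C$, so it is isomorphic to the image of a truncation triangle of $\tilde C$. The outer terms of the latter are shifts of objects of the heart, because $\iota$ kills no nonzero object. If $m = 1$, the triangle is a shift of the one attached to a short exact sequence in $\Pm_\cS(X)$, and so again comes from $\scM$. As $\iota$ is fully faithful on the heart, the claim follows in both cases.

Write $x = \iota(\tilde x)$ and $\epsilon x = \iota(\tilde y)$. Let $u$ be the map from $L'[i]$ to the cone of $\tilde x$. Then
\[
\iota(u[1] \circ \tilde y) = \pm\epsilon\,\iota(u \circ \tilde x) = 0.
\]
By (D1), $u[1] \circ \tilde y = 0$, so $\tilde y$ factors through $\tilde x[1]: L[1] \to L'[i+1]$. But
\[
\Hom_\scM(L,L[1]) = \Ext^1_{\Pm_\cS(X)}(L,L) = 0.
\]
Thus $\tilde y = 0$, a contradiction.
\end{proof}

For instance, the cohomology of $\Gm$ is split but not pure. So for its trivial stratification, (Q1) has a negative answer.

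The category constructed in~\cite{ar} is moreover a \emph{mixed version} of the constructible category of $X \otimes \Fqb$. This means that the twists lift to it and that~\eqref{eqn:degr} is an isomorphism. That property forces the splitness assumed in Theorem~\ref{thm:necessity}, so we have proved the following.

\begin{cor}\label{cor:q1}
A mixed version satisfying \textup{(D1)--(D4)} exists if and only if $\cS$ is Ext-pure.\qed
\end{cor}

\subsection{Resolvable objects}

In this subsection, all stratifications are Ext-pure.

\begin{defn}
An object $K \in \dw(X)$ is \emph{resolvable} if $\uHom^\bullet(K,T)$ is pure and split for every $T \in \Pure(X)$. These objects form a full subcategory $\Res(X)$, which contains $\Pure(X)$.
\end{defn}

\begin{lem}\label{lem:resolution}
Let $K$ be resolvable. For some $n \ge 0$, there are distinguished triangles
\[
K^i \to T^i \to K^{i+1} \to \qquad (0 \le i < n)
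\]
with $K^0 = K$ and $T^i, K^n \in \Pure(X)$, such that $\uHom^\bullet(K^{i+1},T) \to \uHom^\bullet(T^i,T)$ is injective for every $T \in \Pure(X)$.
\end{lem}
\begin{proof}
Choose a basis of eigenvectors in each of the finitely many nonzero spaces $\uHom^m(K,\cI_s)$. By~\eqref{eqn:ses}, an eigenvector with eigenvalue $\lambda$ lifts to a morphism $K \to \cI_s[m]\la\lambda^{-1}\ra$. The target lies in $\Pure(X)$, because $\wt\lambda = m$. Let $K \to T^0$ be the sum of these morphisms, and let $K^1$ be its cone. For every $T \in \Pure(X)$, the sequence
\[
0 \to \uHom^\bullet(K^1,T) \to \uHom^\bullet(T^0,T) \to \uHom^\bullet(K,T) \to 0
\]
is exact. So $K^1$ is resolvable, and the construction can be repeated indefinitely.

Choose $n \ge 0$ such that $K$ has weights $\ge -n$. Then $K^i$ has weights $\ge i-n$ for $i \le n$. We show that $K^n \in \Pure(X)$. The object $K^n[1]$ is an iterated extension of objects $T[j]$ with $j \ge 1$, so $\uHom^0(K^{n+1},K^n[1])$ has weights $\ge 1$. It has no nonzero invariants, so $\exs$ kills the connecting map $K^{n+1} \to K^n[1]$. In other words, $u: K^n \to T^n$ becomes a split monomorphism over $\Fqb$.

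Composition with $u$ therefore gives an injection and a surjection of Frobenius modules
\[
\uHom^0(T^n,T^n) \hookleftarrow \uHom^0(T^n,K^n) \twoheadrightarrow \uHom^0(K^n,K^n).
\]
The first shows that the middle term is split. So the identity of $K^n$ has an invariant preimage, which lifts to a morphism $r: T^n \to K^n$. Since $\exs(r \circ u)$ is the identity, $r \circ u$ is invertible. Thus $K^n$ is a direct summand of $T^n$, and lies in $\Pure(X)$.
\end{proof}

\begin{prop}\label{prop:res}
The functor $\iota^{-1}(\Res(X)) \to \Res(X)$ is an equivalence of $\infty$-categories.
\end{prop}
\begin{proof}
In the notation of Lemma~\ref{lem:resolution}, we show by descending induction that $K^i$ is the image of a complex concentrated in degrees $\ge 0$. This is clear for $i = n$. Suppose that $K^{i+1} \cong \iota A$ for such a complex $A$. Then $\Hom(T^i,A[-1]) = 0$. By Theorem~\ref{thm:mixed}(2), the map $T^i \to K^{i+1}$ comes from a morphism $T^i \to A$, and we take its cocone. This proves essential surjectivity.

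Now let $\iota A$ and $\iota B$ be resolvable. By Lemma~\ref{lem:resolution}, $\iota B$ is an iterated extension of objects $T[-m]$ with $T \in \Pure(X)$ and $m \ge 0$. Hence $\uHom^{-j}(\iota A,\iota B)$ has weights $\le -j$. By Theorem~\ref{thm:mixed}(1), $\Hom(A,B[-j]) = 0$ for $j > 0$. By Theorem~\ref{thm:mixed}(2), the map $\Hom(A,B[-j]) \to \Hom(\iota A,\iota B[-j])$ is then bijective for all $j \ge 0$. So $\iota$ induces an equivalence of mapping spaces.
\end{proof}

Together with Lemma~\ref{lem:lift}, this gives our criterion.

\begin{cor}\label{cor:criterion}
Consider an exact functor between Weil categories, in one or several variables. If it sends objects of $\Pure$ to resolvable objects, then it is genuine.\qed
\end{cor}

Contravariant functors are included, since $\Kb(\scA)^{\mathrm{op}} \cong \Kb(\scA^{\mathrm{op}})$.

\section{Cordial stratifications}\label{sect:cordial}

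Ext-purity need not pass to open subsets, as one sees from the torus orbits on $\bP^1$. We therefore introduce a stronger notion.

\begin{defn}
A stratification is \emph{cordial} if its restriction to every open union of strata is Ext-pure.
\end{defn}

Ext-purity clearly passes to closed unions of strata, so cordiality passes to locally closed ones. Our goal in this section is to show that cordiality forces pointwise purity. Call $K \in \dw(X)$ \emph{$*$-pure} (resp.~\emph{$!$-pure}) if every $j_s^*K$ (resp.~$j_s^!K$) is pure of weight $0$. Duality exchanges the two notions. On a single stratum, purity of weight $0$ means that the $i$th cohomology sheaf is pointwise pure of weight $i$, for all $i$.

\begin{lem}\label{lem:filtration}
Assume that every $H^\bullet(X_s,\Qlb)$ is pure. Let $K$ be $*$-pure and let $K'$ be $!$-pure. Then $\uHom^\bullet(K,K')$ is pure, and it surjects onto $\uHom^\bullet(K|_U,K'|_U)$ for every open union of strata $U$.
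\end{lem}
\begin{proof}
We use induction on the number of strata. If there is only one, then $K$ and $K'$ are iterated extensions of objects $\Qlb[n]\la\lambda\ra$ of weight $0$, and the result is clear. Otherwise, let $U$ be nonempty and different from $X$, with complement $i: Z \to X$. In the long exact sequence
\[
\cdots \to \uHom^m(i^*K,i^!K') \to \uHom^m(K,K') \to \uHom^m(K|_U,K'|_U) \to \cdots,
\]
the two outer terms have weight $m$ by induction. So the middle term has weight $m$, and the connecting maps vanish.
\end{proof}

\begin{lem}\label{lem:onestratum}
If $X$ consists of a single stratum and is Ext-pure, then every resolvable object is pure of weight $0$.
\end{lem}
\begin{proof}
We show by descending induction that the objects $K^i$ of Lemma~\ref{lem:resolution} are pure of weight $0$. Suppose that $K^{i+1}$ is. Then $\exs K^{i+1}$ and $\exs T^i$ are direct sums of shifts of $\Qlb$. Hence
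\[
\phi: \uHom^\bullet(K^{i+1},\Qlb) \to \uHom^\bullet(T^i,\Qlb)
\]
is an injection of free graded modules over the finite-dimensional algebra $H = H^\bullet(X,\Qlb)$. Its reduction modulo $H^{>0}$ is the transpose of the map induced by $T^i \to K^{i+1}$ on a geometric stalk.

Fix a nonzero element of $H$ of top degree. For any free module $N$, multiplication by this element embeds $N/H^{>0}N$ in $N$. It follows that the reduction of $\phi$ is injective. So $T^i \to K^{i+1}$ is surjective on cohomology sheaves, and the cohomology sheaves of $K^i$ embed in those of $T^i$.
\end{proof}

\begin{prop}\label{prop:cordial}
A stratification is cordial if and only if it is Ext-pure, every $H^\bullet(X_s,\Qlb)$ is pure, and every $\cI_s$ is $*$-pure.
\end{prop}
\begin{proof}
If the three conditions hold, then each $\cI_t$ is $!$-pure by duality. By Lemma~\ref{lem:filtration}, $\uHom^\bullet(\cI_s|_U,\cI_t|_U)$ is a quotient of $\uHom^\bullet(\cI_s,\cI_t)$, so it is pure and split.

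Conversely, suppose that $\cS$ is cordial. Choose an open union of strata $U$ in which $X_t$ is closed. Then
\[
\uHom^\bullet(j_t^*\cI_s,\Qlb) \cong \uHom^\bullet(\cI_s|_U,\cI_t|_U)
\]
is pure and split. For $s = t$, this module is $H^\bullet(X_t,\Qlb)$. For general $s$, we see that $j_t^*\cI_s$ is resolvable, and Lemma~\ref{lem:onestratum} applies.
\end{proof}

\begin{cor}\label{cor:examples}
Affable stratifications are cordial. A product of cordial stratifications is cordial.
\end{cor}
\begin{proof}
For an affable stratification, $\Kb(\Pure(X))$ is a mixed version of the constructible category by~\cite[Proposition~7.5]{ar}, which rests on~\cite[Theorem~4.4.4]{bgs}. So $\Fr$ acts on $\uHom^i(\cI_s,\cI_t)$ by the scalar $q^{i/2}$. Affability passes to open unions of strata, which proves the first claim. The second follows from Proposition~\ref{prop:cordial}, the K\"unneth formula, and the isomorphism $\cI_s \boxtimes \cI_t \cong \cI_{(s,t)}$.
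\end{proof}

For $\Lambda = \Lambda_{\max}$, there are many examples with no affine paving. A smooth projective variety with one stratum is cordial exactly when Frobenius acts semisimply on its cohomology. This holds for curves and for abelian varieties. A smooth projective curve, stratified by a rational point and its complement, is also cordial.

\begin{rmk}
In the affable case, our pair $(\dm(X),\iota)$ is equivalent to that of~\cite[\S7.2]{ar}. For an affine even stratification, the functor used there is the realization functor $D^{\mathrm{b}}\Pm_\cS(X) \to \dw(X)$. It identifies the pure objects of weight $0$ with $\Pure(X)$. By Koszulity, the resulting exact functor $\Kb(\Pure(X)) \to D^{\mathrm{b}}\Pm_\cS(X)$ is an equivalence. Its composition with the realization functor is our $\iota$, by Theorem~\ref{thm:univ}. The general affable case follows by restriction from a refinement.
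\end{rmk}

\section{Genuineness results}\label{sect:genuine}

Throughout this section, $X$ and $Y$ carry cordial stratifications $\cS$ and $\cT$.

\subsection{Associated morphisms}

We need the following splitting theorem, which holds over $\Fq$ itself~\cite[Theorem~2.1.2]{dchl}. If $\pi: X' \to \overline{X_s}$ is proper and surjective, with $X'$ smooth and connected, then
\begin{equation}\label{eqn:summand}
\text{$\cI_s$ is a direct summand of $\pi_*\Qlb$ in $\Dbm(\overline{X_s})$.}
\end{equation}
The proof of the next lemma is that of~\cite{we}, with alterations in place of resolutions.

\begin{lem}\label{lem:associated}
Let $f: X \to Y$ be a morphism with $f(X_s) \subset Y_t$. There is a morphism $\mu_s: f^*\cI_t \to \cI_s$ in $\Dbm(X)$ whose restriction to $X_s$ is the identity of $\Qlb$.
\end{lem}
\begin{proof}
By adjunction, we may assume that $X = \overline{X_s}$ and $Y = \overline{Y_t}$. By de Jong's theorem~\cite[Theorem~4.1]{dj}, there is a proper surjection $\pi: Y' \to Y$ with $Y'$ smooth and connected. Apply the same theorem to an irreducible component of $X \times_Y Y'$ that surjects onto $X$. We obtain a smooth connected variety $X'$, a proper surjection $\sigma: X' \to X$, and a map $g: X' \to Y'$ with $\pi g = f\sigma$.

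By~\eqref{eqn:summand}, there are split monomorphisms $a: \cI_t \to \pi_*\Qlb$ and $b: \cI_s \to \sigma_*\Qlb$. The open set $\pi^{-1}(Y_t)$ is connected, so over $Y_t$ the space of morphisms $\Qlb \to \pi_*\Qlb$ is spanned by the unit of adjunction. After rescaling, $a|_{Y_t}$ is the unit. Likewise, we may assume that $b|_{X_s}$ is the unit. Let $r$ be a retraction of $b$, and define $\mu_s$ as the composition
\[
f^*\cI_t \xrightarrow{f^*a} f^*\pi_*\Qlb \to \sigma_*g^*\Qlb = \sigma_*\Qlb \xrightarrow{\ r\ } \cI_s.
\]
The middle arrow carries the unit to the unit. So on $X_s$, the composition agrees with $r \circ b$, which is the identity.
\end{proof}

The next statement is the source of all our semisimplicity results.

\begin{thm}\label{thm:key}
Let $f: X \to Y$ be weakly stratified, and let $Y_{t(s)}$ be the stratum containing $f(X_s)$. For $P \in \Pure(Y)$ and $T \in \Pure(X)$, the map
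\[
\Phi: \bigoplus_s \uHom^\bullet(P,\cI_{t(s)}) \otimes \uHom^\bullet(\cI_s,T) \to \uHom^\bullet(f^*P,T)
\]
given by $a \otimes b \mapsto b \circ \exs(\mu_s) \circ f^*a$ is a surjection of graded Frobenius modules. In particular, $f^*P$ is resolvable.
\end{thm}
\begin{proof}
The map commutes with $\Fr$ because the $\mu_s$ are defined over $\Fq$. Its source is pure and split, so only surjectivity needs proof. For this we work over $\Fqb$ and omit $\exs$.

Number the strata $X_1, \ldots, X_r$ so that each $X_1 \cup \cdots \cup X_k$ is closed, and let $U_k$ be its complement. Let $E_k \subset \uHom^\bullet(f^*P,T)$ be the kernel of restriction to $U_k$. Then $E_0 = 0$, and $E_r$ is the whole module. We prove by induction that $E_k$ lies in the image of $\Phi$.

Let $\phi \in E_k$ be homogeneous. Write $j: X_k \to U_{k-1}$ for the closed embedding, put $t = t(k)$, and let $f_k: X_k \to Y_t$ be the restriction of $f$. Since $\phi$ vanishes on $U_k$, its restriction to $U_{k-1}$ factors as
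\[
f^*P|_{U_{k-1}} \to j_*f_k^*j_t^*P \xrightarrow{j_*\psi} j_*j_k^!T \to T|_{U_{k-1}}
\]
for some $\psi \in \uHom^\bullet(f_k^*j_t^*P,j_k^!T)$. By Proposition~\ref{prop:cordial}, $j_t^*P$ is pure, so it is a direct sum of shifts of $\Qlb$. Let $\alpha_m \in \uHom^\bullet(j_t^*P,\Qlb)$ be the projections onto the summands. We can then write
\[
\psi = \sum_m \beta_m \circ f_k^*\alpha_m
\qquad\text{with}\qquad
\beta_m \in \uHom^\bullet(\Qlb,j_k^!T).
\]

Objects of $\Pure$ are both $*$-pure and $!$-pure, so Lemma~\ref{lem:filtration} applies to them. Using it for an open union of strata in which $Y_t$ is closed, we find $a_m \in \uHom^\bullet(P,\cI_t)$ with $j_t^*a_m = \alpha_m$. Using it for $U_{k-1}$, we find $b_m \in \uHom^\bullet(\cI_k,T)$ whose restriction $j_*\Qlb \to T|_{U_{k-1}}$ is adjoint to $\beta_m$.

Because $\mu_k$ is the identity on $X_k$, the restriction of $\mu_k \circ f^*a_m$ to $U_{k-1}$ is adjoint to $f_k^*\alpha_m$. Hence $\sum_m \Phi(a_m \otimes b_m)$ agrees with $\phi$ on $U_{k-1}$. Their difference lies in $E_{k-1}$, which completes the induction.
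\end{proof}

\subsection{The six operations}

If $f^*$ preserves the Weil categories, then $f$ is weakly stratified. Indeed, the stalks of $f^*j_{t!}\Qlb$ are nonzero exactly on $f^{-1}(Y_t)$. By duality, the same is true of $f^!$. So part~(2) below covers every pull-back for which (Q3) makes sense.

\begin{thm}\label{thm:main}
Let $X$ and $Y$ be varieties with cordial stratifications, for example affable ones, and let $f: X \to Y$ be a morphism. The following functors are genuine:
\begin{enumerate}
\item $\D$, $\boxtimes$, $\otimes$ and $\cRHom$;
\item $f^*$ and $f^!$, if $f$ is weakly stratified;
\item $f_!$ and $f_*$, if $f_!$ sends $\dw(X)$ to $\dw(Y)$ and $f$ is either weakly stratified or proper.
\end{enumerate}
In the proper case of \textup{(3)}, $f_*$ sends $\Pure(X)$ to $\Pure(Y)$.
\end{thm}

The condition on $f_!$ is needed for the statement to make sense. It holds for every stratified morphism of affine even stratifications~\cite[Definition~9.13]{ar}, whether proper or not, since such a morphism restricts on each stratum to a projection with an affine space as fiber.

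\begin{proof}
We check the hypothesis of Corollary~\ref{cor:criterion}, and use the fact that compositions of genuine functors are genuine.

\emph{Step 1. $\D$ and $\boxtimes$.} These functors preserve the categories $\Pure$. Note that $X \times Y$ is cordial by Corollary~\ref{cor:examples}.

\emph{Step 2. Pull-backs.} Theorem~\ref{thm:key} handles $f^*$, and $f^! \cong \D f^*\D$.

\emph{Step 3. $\otimes$ and $\cRHom$.} The diagonal $\Delta: X \to X \times X$ is weakly stratified. Now use the formulas $K \otimes K' \cong \Delta^*(K \boxtimes K')$ and $\cRHom(K,K') \cong \D(K \otimes \D K')$.

\emph{Step 4. Weakly stratified push-forwards.} For $P \in \Pure(X)$ and $T \in \Pure(Y)$, adjunction and duality give
\[
\uHom^\bullet(f_!P,T) \cong \uHom^\bullet(P,f^!T) \cong \uHom^\bullet(f^*\D T,\D P).
\]
This module is pure and split by Theorem~\ref{thm:key}, so $f_!P$ is resolvable. Thus $f_!$ is genuine, and so is $f_* \cong \D f_!\D$.

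\emph{Step 5. Proper push-forwards.} It suffices to show that $f_*\cI_s \in \Pure(Y)$. By~\cite[Proposition~2.1.1]{dc}, this complex is pure of weight $0$ and is the direct sum of its shifted perverse cohomology sheaves, already over $\Fq$. Each such sheaf $N$ lies in $\dw(Y)$ and is geometrically semisimple. Put $L_t = \cI_t[\dim Y_t]$. The evaluation map $\bigoplus_t L_t \otimes \uHom^0(L_t,N) \to N$ is an isomorphism over $\Fqb$. It commutes with Frobenius, so it descends to $\Fq$ by~\cite[5.1.2]{bbd}. Therefore
\[
f_*\cI_s \cong \bigoplus_{t,i} \cI_t[-i] \otimes V_{t,i},
\]
where $V_{t,i}$ is a Frobenius module whose eigenvalues lie in $\Lambda$ and have weight $i$.

It remains to see that each $V_{t,i}$ is split. The module
\[
H^\bullet_c(X,\cI_s) \cong \bigoplus_{t,i} H^{\bullet-i}_c(Y,\cI_t) \otimes V_{t,i}
\]
is dual to $\uHom^\bullet(\Qlb,\D\cI_s)$. The latter is split, by Theorem~\ref{thm:key} for the map $X \to \pt$. Since $H_c^{2\dim Y_t}(Y,\cI_t) \cong \Qlb\la q^{\dim Y_t}\ra$, a twist of $V_{t,i}$ is a submodule of a split module.
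\end{proof}

\begin{rmk}
Miscibility of $\otimes$ is stated in~\cite[Proposition~9.19]{ar}. The argument in the arXiv version asserts that $\otimes$ preserves $\Pure(X)$, which is not so. The two Schubert divisors in the flag variety of $\mathrm{SL}_3$ are smooth and meet in a pair of crossing lines, on which the constant sheaf is not pure. We have not used that proposition, and Theorem~\ref{thm:main} supplies a proof of it.
\end{rmk}

\subsection{Compatibilities}

A composition $F$ of the functors in Theorem~\ref{thm:main} comes with a lift $\tilde F$ and an isomorphism $\iota\tilde F \cong F\iota$. We use this isomorphism as an identification.

\begin{prop}\label{prop:coherent}
Let $\theta: F \to F'$ be a natural transformation between two such compositions.
\begin{enumerate}
\item On homotopy categories, there is a unique natural transformation $\tilde\theta: \tilde F \to \tilde F'$ with $\exs\iota(\tilde\theta) = \exs(\theta\iota)$. Its formation respects horizontal and vertical composition.
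\item If $F$ and $F'$ are built from $\otimes$, $f^*$ and $f_!$, for weakly stratified maps $f$, then $\iota(\tilde\theta) = \theta\iota$.
\end{enumerate}
\end{prop}

By (1), the usual adjunctions, base change isomorphisms and projection formulas hold in the mixed categories, and $\dm(X)$ is closed symmetric monoidal. By (2), $\iota$ is a symmetric monoidal functor.

\begin{proof}
For (1), put $\tilde\theta_A = \varpi(\theta_{\iota A})$, with $\varpi$ as in~\eqref{eqn:varpi}. All the required identities can be checked after applying the faithful functor $\exs\iota$. They hold there because the operations commute with $\exs$.

For (2), consider the objects that are both miscible and $*$-pure. They include the objects of $\Pure$. They are resolvable by Lemma~\ref{lem:filtration} and Theorem~\ref{thm:mixed}(1). By Lemma~\ref{lem:lift}(2) and Proposition~\ref{prop:res}, it is enough to show that the three operations preserve this class.

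They preserve miscibility by Theorem~\ref{thm:main}, and $\otimes$ and $f^*$ clearly preserve $*$-purity. Finally, let $K$ be miscible and $*$-pure. Then $j_t^*f_!K$ is miscible, so
\[
\uHom^\bullet(j_t^*f_!K,\Qlb) \cong \uHom^\bullet(K,f^!j_{t*}\Qlb)
\]
is split. It is pure by Lemma~\ref{lem:filtration}, because $f^!j_{t*}\Qlb \cong \D f^*j_{t!}\D\Qlb$ is $!$-pure. By Lemma~\ref{lem:onestratum}, $j_t^*f_!K$ is pure of weight $0$.
\end{proof}

\part{Applications}\label{part:app}

\section{Convolution}

Proper maps that are not weakly stratified occur in practice. Let $\Fl$ be the affine flag variety of~\cite[\S12]{ar}, with Iwahori orbits $\Fl_w$ and standard and costandard sheaves $\Delta_w$ and $\nabla_w$. In~\cite[Proposition~12.2]{ar}, convolution with $\Delta_s$ is shown to be miscible for a simple reflection $s$. Theorem~\ref{thm:main} gives the following stronger statement, with no use of motives.

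\begin{cor}
Let $Z \subset \Fl$ be a closed finite union of orbits. For every $w$, the functors $(-) \star \Delta_w$ and $(-) \star \nabla_w$ on $\dw(Z)$ are genuine.
\end{cor}
\begin{proof}
Consider the projection, open embedding and multiplication maps
\[
Z \xleftarrow{\ p\ } Z \ttimes \Fl_w \xrightarrow{\ h\ } Z \ttimes \overline{\Fl_w} \xrightarrow{\ m\ } Z',
\]
where $Z'$ is a large enough closed finite union of orbits. The twisted products have affine even stratifications by~\cite[Lemma~12.1]{ar}. Up to shift and twist, the two functors are $m_*h_!p^*$ and $m_*h_*p^*$. The maps $p$ and $h$ are weakly stratified. The map $m$ is proper, and $m_*$ preserves the Weil categories because it sends the generating intersection complexes to convolution products. Theorem~\ref{thm:main} applies to each factor.
\end{proof}

\section{The semisimplicity conjecture}

One would like to remove the remaining hypotheses from Theorem~\ref{thm:main}. We end by determining what this would involve. In this section, $\Lambda = \Lambda_{\max}$. We give $\bA^n$ the trivial stratification, and $\bP^1$ the stratification $\bA^1 \sqcup \{\infty\}$.

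\begin{thm}\label{thm:conj}
The following statements are equivalent.
\begin{enumerate}
\item Frobenius acts semisimply on $H^\bullet(V,\Qlb)$ for every smooth projective variety $V$ over $\Fq$.
\item For Ext-pure stratifications, each of the six operations is genuine whenever it preserves the Weil categories.
\item For every $n$ and every $f: \bA^n \to \bP^1$ such that $f_!$ preserves the Weil categories, $f_!$ is miscible.
\end{enumerate}
\end{thm}

Clearly (2) implies (3). We treat the other two implications in turn.

\subsection{Maps to the projective line}

The idea is to realize an arbitrary affine hypersurface, up to a factor $\bA^1$, as the only special fiber of a map from an affine space.

\begin{proof}[Proof that \textup{(3)} implies \textup{(1)}]
Let $g$ be a polynomial function on $\bA^m$, and define a morphism
\[
f: \bA^m \times \bA^1 \to \bP^1, \qquad f(x,t) = [\,1 + tg(x) : g(x)\,].
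\]
Its fiber over $\infty = [1:0]$ is $\{g = 0\} \times \bA^1$. The preimage of $\bA^1$ is $\{g \ne 0\} \times \bA^1$, and there $f(x,t) = t + 1/g(x)$. After the substitution $t' = t + 1/g(x)$, this is the second projection. So $f_!\Qlb|_{\bA^1}$ is pulled back from $\pt$, and $f_!$ preserves the Weil categories.

By (3), $f_!\Qlb$ is miscible. Apply Theorem~\ref{thm:mixed}(1) to it and the skyscraper sheaf at $\infty$. We find that its stalk at $\infty$ is split. Hence $H^\bullet_c(\{g = 0\},\Qlb)$ is split for every $g$.

Now let $V$ be smooth and projective. By Jouanolou's lemma~\cite[Lemme~1.5]{jo}, there is an affine variety $V'$ that is a Zariski-locally trivial bundle of affine spaces over $V$. Embed $V'$ in $\bA^r$, with $r > \dim V'$, as the zero set of polynomials $g_1, \ldots, g_c$. The hypersurface $\sum_i y_ig_i(x) = 1$ in $\bA^{r+c}$ is a Zariski-locally trivial $\bA^{c-1}$-bundle over $\bA^r \smallsetminus V'$.

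Passing to such a bundle changes $H^\bullet_c$ only by a shift and a Tate twist. So $H^\bullet_c(\bA^r \smallsetminus V',\Qlb)$ is split. Since $H^i_c(\bA^r,\Qlb) = 0$ for $i < 2r$, the boundary map embeds $H^i_c(V',\Qlb)$ in $H^{i+1}_c(\bA^r \smallsetminus V',\Qlb)$. Therefore $H^\bullet_c(V',\Qlb)$ is split, and so is $H^\bullet(V,\Qlb)$.
\end{proof}

\subsection{A change of coefficients for motives}

For the last implication, we embed all the mixed categories in a single formalism. The device of changing coefficients over the base point is taken from~\cite{hl,es}.

Let $\DM(X)$ be the $\infty$-category of motives over $X$ with rational coefficients, and let $\DM_c(X)$ be its subcategory of compact objects. We use the following facts.
\begin{enumerate}
\item[(M1)] The categories $\DM_c(X)$ are stable under the six operations. There are symmetric monoidal exact realization functors $\rho_X: \DM_c(X) \to \Dbm(X)$, natural for pull-back and commuting with the six operations~\cite[\S7.2]{cd}, \cite[\S3.7]{brtv}.
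\item[(M2)] Every object of $\DM_c(\pt)$ is dualizable. This category has a bounded weight structure, compatible with $\otimes$, whose heart consists of the Chow motives~\cite[\S6]{bo}.
\item[(M3)] If a stable symmetric monoidal $\infty$-category has a compatible bounded weight structure, then its ind-completion is the free presentable stable symmetric monoidal $\infty$-category on its additive heart~\cite[\S2.2 and Lemma~4.2]{ao}.
\item[(M4)] Over a rigid base such as $\DM(\pt)$, a colimit-preserving right adjoint of a linear functor is linear, and the adjunction survives any extension of scalars~\cite[\S2.1.1]{es}.
\end{enumerate}

\begin{proof}[Proof that \textup{(1)} implies \textup{(2)}]
We proceed in three steps.

\emph{Step 1. The base point.} Let $\scV$ be the ind-completion of $\dm(\pt)$. A complex on $\pt$ is the sum of its shifted cohomology objects. So by (1) and Deligne's theorem, $\rho_\pt$ sends Chow motives into the full symmetric monoidal subcategory $\Pure(\pt)$. By (M2) and (M3), there is a colimit-preserving symmetric monoidal functor $R: \DM(\pt) \to \scV$, with a symmetric monoidal isomorphism $\rho_\pt \cong \iota R$ on compact objects.

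\emph{Step 2. Arbitrary varieties.} Let $\scN(X)$ be the category of compact objects in
\[
\DM(X) \otimes_{\DM(\pt)} \scV.
\]
It is idempotent complete. As a thick subcategory, it is generated by the objects $A \boxtimes v$ with $A \in \DM_c(X)$ and $v \in \dm(\pt)$. By Step~1 and the universal property of the tensor product, $\rho_X$ and $\iota$ induce symmetric monoidal functors $\iota_X: \scN(X) \to \Dbm(X)$ that commute with pull-back.

By (M4) and the dualizability of $v$, we have
\[
f_*(A \boxtimes v) \cong f_*A \boxtimes v,
\qquad
\cRHom(A \boxtimes v, B \boxtimes w) \cong \cRHom(A,B) \boxtimes (v^\vee \otimes w).
\]
So $f_*$ and $\cRHom$ preserve the categories $\scN$. The canonical maps comparing these operations with their $\ell$-adic counterparts are isomorphisms on generators by (M1), and hence on all objects. Apply this to $a_*\cRHom(A,B) \in \scN(\pt) = \dm(\pt)$, where $a: X \to \pt$ is the structure map. We obtain
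\begin{equation}\label{eqn:nhom}
\Hom_{\scN(X)}(A,B) \cong \uHom^0(\iota_XA,\iota_XB)^\Fr
\qquad\text{for all $A,B \in \scN(X)$.}
\end{equation}

\emph{Step 3. Comparison with the mixed category.} Let $\cS$ be Ext-pure. By~\eqref{eqn:summand}, which does not require cordiality, $\cI_s$ is cut out by an idempotent of $\pi_*\Qlb$ for an alteration $\pi$ of $\overline{X_s}$. The complex $\pi_*\Qlb$ comes from $\scN(X)$. By~\eqref{eqn:nhom}, its lift has an idempotent that agrees with the given one over $\Fqb$. The corresponding summand is sent by $\iota_X$ to an object isomorphic to $\cI_s$, since $\exs$ is conservative.

Together with~\eqref{eqn:purehom} and~\eqref{eqn:nhom}, this shows that $\iota_X^{-1}(\Pure(X)) \to \Pure(X)$ is an equivalence. Lemma~\ref{lem:lift} gives an exact functor $e: \dm(X) \to \scN(X)$ with $\iota_Xe \cong \iota$. It is fully faithful by~\eqref{eqn:nhom} and Theorem~\ref{thm:mixed}(1).

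We claim that its essential image contains every $A$ with $\iota_XA \in \dw(X)$. We argue by induction on the total length of the perverse cohomology of $\iota_XA$. If this length is $0$, then $A = 0$ by~\eqref{eqn:nhom}. Otherwise, let $k$ be the lowest degree of nonzero perverse cohomology, and choose a simple subobject $L$ in that degree. By~\eqref{eqn:nhom}, there is a morphism $e(L)[-k] \to A$ that agrees with $L[-k] \to \iota_XA$ over $\Fqb$. Its cone has smaller total length, and the claim follows.

Thus $\dm(X)$ is identified with $\iota_X^{-1}(\dw(X))$. The operations $\otimes$, $\cRHom$, $f^*$ and $f_*$ on the categories $\scN$ therefore restrict to the mixed categories whenever they preserve the Weil categories. Finally, $\D$ is genuine by Corollary~\ref{cor:criterion}, so the same conclusion holds for $f^!$ and $f_!$.
\end{proof}

\end{document}
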